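\documentclass[12pt]{amsart}

\usepackage{amsmath, palatino}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theorem*}{Theorem}

\newcommand{\CC}{\mathrm{C}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\Ell}{\mathrm{Ell}}
\newcommand{\LAff}{\mathrm{LAff}}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Lsc}{Lsc}

\begin{document}

\title[The Cuntz semigroup over the circle]{The Cuntz semigroup over the circle via invertible elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antoine, Dadarlat, Perera and Santiago computed the Cuntz semigroup of $\CC(\T,A)$ for a simple, separable C$^*$-algebra $A$ of stable rank one. They deduced that it is functorially equivalent to the Elliott invariant of $A$ when $A$ is also unital, nuclear and $\mathcal Z$-stable. We give a short proof of both results. Cuntz comparison is replaced by an invertibility condition, which defines an open subset of $\T\times A$, and one algebraic lemma on the path components of its fibres produces a continuous section.
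\end{abstract}

\maketitle

\section*{Introduction}

Two invariants are prominent in the classification of simple, nuclear C$^*$-algebras. One is the Elliott invariant
\[
\Ell(A)=((\K_0(A),\K_0(A)^+,[1_A]),\K_1(A),\mathrm T(A),r)\,,
\]
where $r$ pairs the traces with $\K_0$. The other is the Cuntz semigroup $\Cu(A)$. For simple, unital, exact, finite algebras that absorb the Jiang-Su algebra $\mathcal Z$, the work of Brown, Perera and Toms (\cite{pertoms}, \cite{bpt}, \cite{bt}) shows that $\Cu(A)$ amounts to $\Ell(A)$ with $\K_1(A)$ left out.

The missing group appears on passing to $\Cu_\T(A):=\Cu(\CC(\T,A))$. Tikuisis \cite{Tikuisis} proved that $\Cu_\T$ and $\Ell$ are equivalent for simple, unital, non-type I ASH algebras with slow dimension growth. The general result below is due to Antoine, Dadarlat, Perera and Santiago \cite[Theorems 3.7 and 4.2]{adps}; see also the survey \cite{gp}. Our purpose is to give it a simpler proof.

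\begin{theorem*}
Let $A$ be a simple, separable C$^*$-algebra of stable rank one. Then, as ordered semigroups,
\[
\Cu_\T(A)\cong \V(\CC(\T,A))\sqcup\Lsc_{\mathrm{nc}}(\T,\Cu(A))\,.
\]
On the class of simple, separable, unital, nuclear, finite, $\mathcal Z$-stable algebras:
\begin{enumerate}[{\rm (i)}]
\item There is a functor $G$ with $G\circ\Cu_\T\simeq\Ell$.
\item There is a functor $F$, from Elliott invariants to semigroups in $\Cu$, with $F\circ\Ell\simeq\Cu_\T$.
\end{enumerate}
\end{theorem*}

The main difficulty is to show that $f(t)\precsim g(t)$ for all $t$ implies $f\precsim g$, when $f$ is not equivalent to a projection. In \cite{adps} this is done in stages. Unitaries are lifted in continuous fields, and the interval is treated by adapting the proof of \cite[Theorem 2.1]{aps}. The interval is then closed up by a chain of norm estimates, with a separate argument if $g$ vanishes somewhere. The range of the invariant comes from a pullback theorem in \cite{aps}, and the projections are described by a cancellation theorem for $\mathcal Z$-stable algebras.

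We use none of these steps. To prove that $(f-\epsilon)_+\precsim g$, it is enough to find $x\in\CC(\T,A)$ such that
\[
(\epsilon-f(t))_++x(t)^*g(t)x(t)\quad\text{is invertible for all }t\,.
\]
This condition is open, so local solutions can be joined whenever their values lie in the same path component of the set of solutions at a point. No error accumulates. Lemma \ref{lem:key} shows that a suitable local solution can be moved into any component by a \emph{constant} unitary. It also shows that there is only one component if $f(t)$ has spectrum in $(0,\epsilon)$. So we start at such a point and go once around the circle.

Several ingredients are borrowed. The idea that a small piece of spectrum can absorb a $\K_1$-class is that of \cite[Lemma 3.1]{adps}; a similar correction occurs in \cite{lin}. The first step of Lemma \ref{lem:key} is the ring-theoretic argument that, in stable range one, two generators of a cyclic module differ by a unit (see \cite{canfell}, and \cite{apq} for recent algebraic methods in the theory of Cuntz semigroups). It takes the place of the approximate statements \cite[Lemma 2]{ces} and \cite[Lemma 1.4]{aps}. Patching along arcs, step functions and the relation $\prec$ below follow \cite{aps}. The clutching of projections is classical (compare \cite[Section 4]{brr}), and the functor $F$ is that of \cite{adps}.

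Section 2 contains the comparison theorem. In Section 3 we compute $\Cu_\T(A)$, including its projections, assuming only simplicity, separability and stable rank one. Section 4 constructs $F$ and $G$.

\section{Notation and standard facts}

Until the end of Section 3, $A$ is simple, separable and of stable rank one. Tensoring with the compact operators changes none of our invariants, so we also take $A$ to be stable. We write $\Her(a)=\overline{aAa}$, and $B^\sim=B+\mathbb C1\subseteq A^\sim$ for a subalgebra $B$. The circle is $\T=\mathbb R/\mathbb Z$.

For positive elements, $a\precsim b$ means that $a$ is a limit of elements $d^*bd$. The resulting classes $[a]$ form the ordered semigroup $\Cu(A)$. We write $x\ll y$ if every increasing sequence with supremum at least $y$ has a term above $x$, and call $x$ \emph{compact} if $x\ll x$. Morphisms in the category $\Cu$ preserve zero, sums, order, $\ll$ and suprema of increasing sequences. We use the following facts, of which the first two hold in any C$^*$-algebra.

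\begin{enumerate}[{\rm (P1)}]
\item If $\|a-b\|<\epsilon$, then $(a-\epsilon)_+=d^*bd$ for some $d$ \cite[Lemma 2.2]{kr}.
\item $\Cu(\cdot)$ is a functor to $\Cu$. Increasing sequences have suprema, $\ll$ is additive, $[(a-\epsilon)_+]\ll[a]$ and $[a]=\sup_\epsilon[(a-\epsilon)_+]$ \cite{cei}. In the separable case, there is a countable set such that every class is the supremum of a $\ll$-increasing sequence from that set \cite[Lemma 1.3]{aps}.
\item For the stably finite algebras $D=A$ and $D=\CC(\T,A)$, the Murray-von Neumann semigroup $\V(D)$, with its algebraic order, embeds in $\Cu(D)$. Its elements are compact. If $x\in\V(D)$ and $x\le y$, then $y=x+z$ for some $z$ (see \cite[Section 2]{pertoms}).
\item Every non-zero hereditary subalgebra $B\subseteq A$ has stable rank one, and $\mathrm U(B^\sim)/\mathrm U_0(B^\sim)\to\K_1(A)$ is bijective (\cite[Theorem 2.8]{brown}, \cite[Theorem 3.6]{rie1}, \cite[Theorem 2.10]{rie2}).
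\end{enumerate}
By (P4), if $0\ne C\subseteq B$ are hereditary, then every invertible element of $B^\sim$ is connected in $\mathrm{GL}(B^\sim)$ to a unitary in $1+C$.

For $\delta>0$, let $\varphi_\delta(\lambda)=(\min(2\lambda/\delta,2)-1)_+$. This function vanishes at $0$ and equals $1$ on $[\delta,\infty)$. Since $\min(2a/\delta,2)$ is Cuntz equivalent to $a$, (P1) shows that $a\precsim b$ implies $\varphi_\delta(a)=d^*bd$ for some $d$.

A function $\zeta\colon\T\to\Cu(A)$ is \emph{lower semicontinuous} if $\{t\mid c\ll\zeta(t)\}$ is open for each $c$. These functions form the semigroup $\Lsc(\T,\Cu(A))$, in which sums, order and increasing suprema are pointwise. Its non-compact elements form $\Lsc_{\mathrm{nc}}(\T,\Cu(A))$. For $x=[f]\in\Cu_\T(A)$, put $\hat x(t)=\hat f(t)=[f(t)]$. By (P2), $x\mapsto\hat x$ preserves sums, order and increasing suprema.

Given any function $\xi\colon\T\to\Cu(A)$, write $\xi\prec\zeta$ if each point has a neighbourhood on which $\xi\le c\ll\zeta$ for some constant $c\in\Cu(A)$.

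\begin{lemma}\label{lem:prec}
\begin{enumerate}[{\rm (i)}]
\item If $\xi\prec\zeta\le\sup\zeta_n$, where $(\zeta_n)$ is increasing in $\Lsc(\T,\Cu(A))$, then $\xi\le\zeta_n$ for some $n$.
\item For $f\in\CC(\T,A)_+$ and $\epsilon>0$, the function $\hat f$ is lower semicontinuous and $\widehat{(f-\epsilon)_+}\prec\hat f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\xi\le c\ll\zeta$ near $t$, then $c\ll\zeta_n(t)$ for some $n$, so $\xi\le\zeta_n$ near $t$. Now use compactness of $\T$.

(ii) If $\|f(s)-f(t)\|<\epsilon/2$, then (P1) and (P2) give
\[
[(f(s)-\epsilon)_+]\le[(f(t)-\epsilon/2)_+]\ll[f(s)]\,.
\]
Both claims follow.
\end{proof}

\begin{lemma}\label{lem:gap}
For $f\in\CC(\T,A)_+$, the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $[f]\in\V(\CC(\T,A))$.
\item $\hat f$ is constant, with value in $\V(A)$.
\item $\hat f$ is compact in $\Lsc(\T,\Cu(A))$.
\item There is $\epsilon>0$ such that $\sigma(f(t))\cap(0,\epsilon)=\emptyset$ for all $t$.
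\end{enumerate}
In particular, a sum lies in $\V(\CC(\T,A))$ exactly when both summands do.
\end{lemma}

\begin{proof}
Homotopic projections are equivalent, so (i) implies (ii). If (ii) holds, then $\hat f\prec\hat f$, which gives (iii). Functional calculus shows that (iv) implies (i).

Assume (iii). There is $\epsilon>0$ such that $a\precsim(a-\epsilon)_+$ for every value $a$ of $f$. Let $0<\delta<\epsilon$, and write $e=\varphi_\delta(a)=y^*y$ with $y\in\overline{(a-\epsilon)_+A}$. As $(1-e)y=0$, the element $v=y+(1-e)^{1/2}$ is an isometry in $A^\sim$. It is unitary, because $A^\sim$ is finite. But $(a-\delta)_+(\epsilon-a)_+v=0$, so $\sigma(a)$ misses $(\delta,\epsilon)$. This proves (iv).
\end{proof}

\section{Cuntz comparison in $\CC(\T,A)$}

For $k\in(A^\sim)_+$ and $b\in A_+$, consider the open set
\[
W(k,b)=\{x\in A\mid k+x^*bx\text{ is invertible in }A^\sim\}\,.
\]

\begin{lemma}\label{lem:key}
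Let $x\in W(k,b)$, and let $c\in A_+$ be a non-zero element with $(x^*bx)c=c$.
\begin{enumerate}[{\rm (i)}]
\item Every path component of $W(k,b)$ contains $xw$ for some unitary $w\in1+\Her(c)$.
\item If also $c\in A^\sim k$, then $W(k,b)$ is path connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=\Her(b)$, and let $U$ be the open set of those $y\in\overline{bA}$ for which $k+y^*y$ is invertible. Then $W(k,b)$ is the preimage of $U$ under the linear map $z\mapsto b^{1/2}z$, which has dense range in $\overline{bA}$. A path in $U$ with ends in this range can be replaced by a polygonal one with vertices in the range, and the latter lifts to $W(k,b)$. So it suffices to construct paths in $U$.

Write $\equiv$ for congruence modulo the left ideal $L=\overline{A^\sim k}$. For $y\in\overline{bA}$,
\[
y\in U\iff ry\equiv1\text{ for some }r\in A^\sim\,.
\]
Indeed, if $y\in U$, take $r=(k+y^*y)^{-1}y^*$. If $y\notin U$, some state vanishes on $k+y^*y$, and hence on $A^\sim y+L$ by the Cauchy-Schwarz inequality. It follows that $\mathrm{GL}(B^\sim)$ acts on $U$ by left multiplication, and that congruent elements of $U$ are joined by a line segment in $U$.

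(i) Let $y=b^{1/2}x$ and let $y'\in U$ be arbitrary. Let $r$ and $r'$ be given by the formula above. The elements $\alpha=y'r$ and $\beta=yr'$ lie in $B$, and satisfy $\alpha y\equiv y'$ and $\beta y'\equiv y$. Thus $(1-\beta\alpha)y\equiv0$. By stable rank one, there is an invertible $\beta_0\in B^\sim$ so close to $\beta$ that
\[
v=\alpha+\beta_0^{-1}(1-\beta\alpha)=\beta_0^{-1}\bigl(1+(\beta_0-\beta)\alpha\bigr)
\]
is invertible in $B^\sim$. Then $vy\equiv y'$, so $y'$ is connected to $vy$.

Since $y^*y$ acts as a unit on $\Her(c)$, the map $d\mapsto ydy^*$ is an isomorphism of $\Her(c)$ onto a non-zero hereditary subalgebra of $B$. By (P4), $v$ is connected in $\mathrm{GL}(B^\sim)$ to $1+y(w-1)y^*$ for some unitary $w\in1+\Her(c)$. Hence $vy$ is connected in $U$ to
\[
(1+y(w-1)y^*)y=yw=b^{1/2}xw\,.
\]

(ii) In this case $\Her(c)\subseteq L$, so $yw\equiv y$ for every such $w$.
\end{proof}

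\begin{theorem}\label{thm:comparison}
Let $f,g\in\CC(\T,A)_+$ satisfy $f(t)\precsim g(t)$ for all $t$. If $\sigma(f(t_0))$ meets $(0,\epsilon)$ for some $t_0$, then $(f-\epsilon)_+\precsim g$.
\end{theorem}

\begin{proof}
Put $k=(\epsilon-f)_+\in\CC(\T,A^\sim)$ and $W_t=W(k(t),g(t))$. By a \emph{section} we mean a continuous function $x$ with $x(t)\in W_t$ throughout its domain. It is enough to find a section over $\T$. For then $k+x^*gx\ge\eta1$ for some $\eta>0$, and multiplying on both sides by $h=(f-\epsilon)_+^{1/2}$, which annihilates $k$, gives
\[
\eta(f-\epsilon)_+\le hx^*gxh\precsim g\,.
\]

Choose $0<\delta<\epsilon$ such that $\sigma(f(t_0))$ meets $(\delta,\epsilon)$. Fix $t$, and set $e=\varphi_\delta(f(t))$ and $c=(f(t)-\delta)_+$. Then $ec=c$, and $k(t)+e$ is invertible. Take $d\in A$ with
\[
\|\min(2f(t)/\delta,2)-d^*g(t)d\|<1\,.
\]
On a small closed arc $I$ centred at $t$, this inequality persists with $g(s)$ in place of $g(t)$, and $k(s)+e$ remains invertible. By (P1), applied in $\CC(I,A)$, there is $x\in\CC(I,A)$ with $x^*gx$ constantly equal to $e$. For each unitary $w\in1+\Her(c)$ we have $w^*ew=e$, so $xw$ is a section over $I$. We claim that
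\begin{equation}\label{eq:local}
\text{for }s\in I,\text{ every component of }W_s\text{ is met by a section over }I.
\end{equation}
If $c\ne0$, this is Lemma \ref{lem:key} (i). If $c=0$, then $k(t)$ is invertible, and after shrinking $I$ we have $W_s=A$ for $s\in I$. Moreover, for $t=t_0$, Lemma \ref{lem:key} (ii) applies to the non-zero element $ck(t_0)$. Thus $W_{t_0}$ is path connected.

Choose $t_0<t_1<\dots<t_n=t_0+1$ so that each $[t_{j-1},t_j]$ lies in one of the arcs $I$. Using \eqref{eq:local}, choose successively sections $x_j$ over $[t_{j-1},t_j]$ such that $x_{j+1}(t_j)$ is in the same component of $W_{t_j}$ as $x_j(t_j)$. With $x_{n+1}=x_1$, this also holds for $j=n$, since $W_{t_0}$ is connected.

It remains to remove the jumps. Let $\gamma\colon[0,1]\to W_{t_j}$ be a path from $x_j(t_j)$ to $x_{j+1}(t_j)$. For small $\rho>0$, replace $x_{j+1}(t_j+\rho s)$ by
\[
x_{j+1}(t_j+\rho s)+\gamma(s)-\gamma(1)\,,\qquad0\le s\le1\,.
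\]
As $\rho\to0$, this tends to $\gamma(s)$ uniformly in $s$. The set $\{(t,z)\mid z\in W_t\}$ is open and contains the compact set $\{t_j\}\times\gamma([0,1])$, so for small $\rho$ we still have a section. The pieces now agree at the end points.
\end{proof}

\begin{corollary}\label{cor:order}
Let $x,y\in\Cu_\T(A)$ satisfy $\hat x\le\hat y$. If $x\notin\V(\CC(\T,A))$, or if $\hat x\ne\hat y$, then $x\le y$.
\end{corollary}

\begin{proof}
If $x\notin\V(\CC(\T,A))$, then Theorem \ref{thm:comparison} applies for every $\epsilon$, by Lemma \ref{lem:gap}.

Otherwise $x=[p]$ for a projection $p$, and $\hat x$ is a constant $[q]$. At some point $t_0$ we have $\hat y(t_0)=[q]+[c]$ with $c\ne0$, by (P3). Take $c'=(c-\eta)_+\ne0$ with $\eta>0$. Then $[q]+[c']\ll\hat y$ on a proper open arc around $t_0$. Let $\lambda\colon\T\to[0,1]$ be continuous, equal to $1$ at $t_0$ and zero off this arc. The element $f=p\oplus\lambda c'$ satisfies $\hat f\le\hat y$ and fails condition (iv) of Lemma \ref{lem:gap}. By the first case, $x\le[f]\le y$.
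\end{proof}

\section{The semigroup $\Cu_\T(A)$}

We now determine the range and the fibres of the map $x\mapsto\hat x$.

\begin{proposition}\label{prop:onto}
Every $\zeta\in\Lsc(\T,\Cu(A))$ equals $\hat x$ for some $x\in\Cu_\T(A)$.
\end{proposition}

\begin{proof}
We first show that, given $\xi,\xi'\prec\zeta$, there is $f$ with $\xi,\xi'\le\hat f\prec\zeta$.

By (P2) and compactness, we can cut $\T$ into arcs $[t_{j-1},t_j]$, with $j\in\mathbb Z/n$ and $n\ge2$, and find $a_j\in A_+$ such that
\[
\xi,\xi'\le[(a_j-1)_+]\quad\text{and}\quad[a_j]\ll\zeta\quad\text{on }[t_{j-1},t_j]\,.
\]
Choose $b_j\in A_+$ with $[a_j],[a_{j+1}]\le[b_j]\ll\zeta(t_j)$. As $A$ is stable, we may take the $b_j$ pairwise orthogonal. Choose disjoint closed arcs $J_j$, centred at $t_j$, on which $[b_j]\ll\zeta$. By (P1),
\[
(a_j-1)_+=u_j^*u_j=v_j^*v_j\quad\text{with }u_j\in\overline{b_{j-1}A}\,,\ v_j\in\overline{b_jA}\,.
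\]
Parametrizing each arc by $s\in[0,1]$, define $f\in\CC(\T,A)_+$ by
\[
f=\begin{cases}
zz^*,\text{ where }z=\sqrt{1-s}\,u_j+\sqrt s\,v_j,&\text{between }J_{j-1}\text{ and }J_j,\\
(1-s)v_jv_j^*+s(1-s)b_j+s\,u_{j+1}u_{j+1}^*&\text{on }J_j.
\end{cases}
\]
On the closed arc between $J_{j-1}$ and $J_j$ we have $z^*z=(a_j-1)_+$, so $\hat f=[(a_j-1)_+]$. In the interior of $J_j$, the value of $f$ lies in $\Her(b_j)$ and dominates a positive multiple of $b_j$, so $\hat f=[b_j]$. Hence $\xi,\xi'\le\hat f$. Also $\hat f\prec\zeta$, as is seen by using the constant $[b_j]$ at points of $J_j$ and the constants $[a_j]$ elsewhere.

Now consider the functions that equal $c$ on a closed arc and vanish off it, where the arc has rational ends, $c$ belongs to the countable set in (P2), and $c\ll\zeta$ on the arc. List them as $\xi_1,\xi_2,\dots$. Each satisfies $\xi_m\prec\zeta$, and their pointwise supremum is $\zeta$. Starting from $x_0=0$, choose $x_m$ with $\hat x_{m-1},\xi_m\le\hat x_m\prec\zeta$. If $\hat x_m=\hat x_{m-1}$, take $x_m=x_{m-1}$. The sequence $(x_m)$ is increasing by Corollary \ref{cor:order}, and $x=\sup x_m$ satisfies $\hat x=\zeta$.
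\end{proof}

Let $p\in\CC(\T,A)$ be a projection. A \emph{frame} for $p$ is a path $v\colon[0,1]\to A$ such that $vv^*=p$ and $v^*v$ is a constant projection $q$. Frames exist for every $q$ equivalent to $p(0)$, since a path of projections is implemented by a path of unitaries. The \emph{holonomy} $h=v(0)^*v(1)$ is a unitary of $qAq$, and we put
\[
\kappa(p)=[h+1-q]\in\K_1(A)\,.
\]
Any other frame has the form $vu$, where $u$ is a path of partial isometries from a fixed projection to $q$. Its holonomy $u(0)^*hu(1)$ is homotopic to $u(0)^*hu(0)$, so it has the same $\K_1$-class as $h$. If $z\in\CC(\T,A)$ and $z^*z=p$, then $zv$ is a frame for $zz^*$ with holonomy $h$. Thus $\kappa$ is well defined on $\V(\CC(\T,A))$. It is additive and natural in $A$, and it vanishes on constant projections.

\begin{proposition}\label{prop:clutch}
For each non-zero projection $q\in A$, the map $\kappa$ is a bijection from $\{x\in\Cu_\T(A)\mid\hat x\text{ is the constant }[q]\}$ onto $\K_1(A)$.
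\end{proposition}

\begin{proof}
These $x$ are classes of projections, by Lemma \ref{lem:gap}. Let $p$ and $p'$ have frames $v$ and $v'$ with initial projection $q$, and holonomies $h$ and $h'$. If $\kappa(p)=\kappa(p')$, then (P4) gives a path $u$ of unitaries in $qAq$ from $q$ to $h'^*h$. The path $z=v'uv^*$ satisfies $z(0)=z(1)$, $z^*z=p$ and $zz^*=p'$. So $\kappa$ is injective.

By (P4), every $\K_1$-class is represented by a unitary $h\in qAq$. Choose $w\in A$ with $w^*w=q$ and $qw=0$. Let $v$ be the path $q\cos\theta+w\sin\theta$ followed by the path $w\cos\theta+h\sin\theta$, with $0\le\theta\le\pi/2$. Then $vv^*$ is a loop of projections, and $v$ is a frame for it with holonomy $h$.
\end{proof}

Let $S=\Lsc(\T,\Cu(A))$. By Lemma \ref{lem:gap} and Proposition \ref{prop:onto}, its compact elements are the constants with value in $\V(A)$, and a sum is compact exactly when both summands are. For an abelian group $\Gamma$, define, as in \cite[Section 4]{adps},
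\[
S_\Gamma=\{(\xi,g)\in S\times\Gamma\mid g=0\text{ unless }\xi\text{ is compact and non-zero}\}\,.
\]
Pairs are added coordinatewise, and the second coordinate is then reset to $0$ if the first is not compact. For distinct pairs, $(\xi,g)\le(\zeta,h)$ means that $\xi\le\zeta$ and $\xi\ne\zeta$. Put $\kappa(x)=0$ for $x\notin\V(\CC(\T,A))$.

\begin{theorem}\label{thm:circle}
Let $A$ be a simple, separable C$^*$-algebra of stable rank one. Then
\[
\Cu_\T(A)\to\Lsc(\T,\Cu(A))_{\K_1(A)}\,,\qquad x\mapsto(\hat x,\kappa(x))\,,
\]
is an isomorphism of ordered semigroups. In particular,
\begin{align*}
\Cu_\T(A)&\cong\V(\CC(\T,A))\sqcup\Lsc_{\mathrm{nc}}(\T,\Cu(A))\,,\\
\V(\CC(\T,A))&\cong\{0\}\sqcup\bigl((\V(A)\setminus\{0\})\times\K_1(A)\bigr)\,.
\end{align*}
In the first line, $\V(\CC(\T,A))$ has its algebraic order and $\Lsc_{\mathrm{nc}}$ its pointwise structure. For $x$ in the former and $\zeta$ in the latter, $x+\zeta=\hat x+\zeta$; $\zeta\le x$ if and only if $\zeta\le\hat x$; and $x\le\zeta$ if and only if $\zeta=\hat x+\xi$ for some non-compact $\xi$.
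\end{theorem}

\begin{proof}
A non-compact function has exactly one preimage under $x\mapsto\hat x$, by Proposition \ref{prop:onto}, Lemma \ref{lem:gap} and Corollary \ref{cor:order}. The same is clear for the zero function, and Proposition \ref{prop:clutch} deals with the other compact functions. So the map is bijective. It is additive by the last assertion of Lemma \ref{lem:gap}.

If $\hat x\le\hat y$ and $\hat x\ne\hat y$, then $x\le y$ by Corollary \ref{cor:order}. It remains to see that $x\le y$ and $\hat x=\hat y$ force $x=y$, and only the compact case is in question. There $x=[p]$ and $y=[p']$ for projections $p\le p'$ that are pointwise equivalent. Thus $p=p'$, because $A^\sim$ is finite.

The final description of $x\le\zeta$ follows from (P3). The complement is non-compact because $\zeta$ is.
\end{proof}

\begin{corollary}\label{cor:waybelow}
In $\Cu_\T(A)$, we have $x\ll y$ if and only if $x\le y$ and $\hat x\prec\hat y$. The compact elements are those of $\V(\CC(\T,A))$.
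\end{corollary}

\begin{proof}
Necessity follows from (P2) and Lemma \ref{lem:prec} (ii). Conversely, let $y\le\sup z_n$ with $(z_n)$ increasing. By Lemma \ref{lem:prec} (i), $\hat x\le\hat z_n$ for all large $n$. If $\hat x\ne\hat z_n$ for one such $n$, then $x\le z_n$. Otherwise $(z_n)$ is eventually constant, by Theorem \ref{thm:circle}, and eventually $x\le y\le z_n$. The last assertion now follows from Lemmas \ref{lem:prec} (i) and \ref{lem:gap}.
\end{proof}

\section{The two functors}

Let $\mathcal C$ be the category of simple, separable, unital, exact, finite, $\mathcal Z$-stable C$^*$-algebras, with unital $^*$-homomorphisms. It contains the class in the Introduction, and its objects have stable rank one \cite[Theorem 6.7]{rordam}.

Let $\mathcal I$ be the category of tuples $I=((G_0,G_0^+,u),G_1,X,r)$ isomorphic to $\Ell(A)$ for some $A$ in $\mathcal C$. A morphism $\theta=(\theta_0,\theta_1,\gamma)\colon I\to I'$ consists of a positive, unit-preserving homomorphism $\theta_0\colon G_0\to G_0'$, a homomorphism $\theta_1\colon G_1\to G_1'$, and a continuous affine map $\gamma\colon X'\to X$ with $r\circ\gamma=\theta_0^*\circ r'$.

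Put $M(I)=G_0^+\sqcup\LAff(X)^{++}$, where the second set consists of the lower semicontinuous affine functions $X\to(0,\infty]$. An element $g\in G_0^+$ defines the function $\bar g(\tau)=r(\tau)(g)$, and we put $\bar h=h$ for $h\in\LAff(X)^{++}$. For such $g$ and $h$, set $g+h=\bar g+h$. Declare $h\le g$ if $h\le\bar g$, and $g\le h$ if $\bar g<h$ at every point. We use two known facts about $\Cu(A)$, for $A$ in $\mathcal C$.

\begin{enumerate}[{\rm (Z1)}]
\item There is an isomorphism $\Cu(A)\cong M(\Ell(A))$. It takes a projection to its $\K_0$-class, and any other class $[a]$ to $\tau\mapsto d_\tau(a)=\lim_n\tau(a^{1/n})$ (\cite{bpt}, \cite[Theorem 2.5]{bt}, \cite[Corollary 6.8]{ers}).
\item The map $\tau\mapsto d_\tau$ is an affine homeomorphism from $\mathrm T(A)$ onto the functionals on $\Cu(A)$ with value $1$ at $[1_A]$ (\cite[Section 4]{ers}, \cite{haagerup}).
\end{enumerate}
Here a \emph{functional} is a map to $[0,\infty]$ that preserves zero, sums, order and increasing suprema. A net $(\lambda_i)$ converges to $\lambda$ if $\limsup\lambda_i(x')\le\lambda(x)\le\liminf\lambda_i(x)$ whenever $x'\ll x$.

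Since $\Ell(A)$ records the unit, $\Cu_\T(A)$ must be given its distinguished element $[1]$. We also record the base point of the circle, through the ideal $J_A=\{x\mid\hat x(0)=0\}$; this will not affect isomorphism classes. Let $\Cu_*$ be the category of triples $(S,u,J)$ isomorphic to $(\Cu_\T(A),[1],J_A)$ for some $A$ in $\mathcal C$. Its morphisms are the maps in $\Cu$ that send $u$ to $u'$ and $J$ into $J'$. Thus $\Cu_\T$ is a functor $\mathcal C\to\Cu_*$.

Define
\[
F(I)=\Lsc(\T,M(I))_{G_1}\,,
\]
with distinguished element $(u,0)$, and with the ideal of pairs whose first coordinate vanishes at $0$. By Theorem \ref{thm:circle} and (Z1), this is an object of $\Cu_*$. For a morphism $\theta$, put $\mu=\theta_0\sqcup\gamma^*\colon M(I)\to M(I')$ and
\[
F(\theta)(\xi,g)=(\mu\circ\xi,\theta_1(g))\,.
\]

\begin{lemma}\label{lem:functor}
$F$ is a functor $\mathcal I\to\Cu_*$.
\end{lemma}

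\begin{proof}
The map $\mu$ is additive, monotone, and takes compact elements to compact elements. It preserves suprema, since the supremum of an increasing sequence $(m_n)$ that is not eventually constant is the function $\sup\bar m_n$. It preserves $\ll$, since for $h\in\LAff(X)^{++}$ the relation $m\ll h$ means that $\bar m\le\ell<h$ pointwise for some continuous affine $\ell$. Therefore composition with $\mu$ preserves lower semicontinuity, sums, order, suprema and $\prec$.

Non-zero elements of $G_0^+$ are order-units, so $\theta_0$ is strictly increasing. It follows that $\mu\circ\xi$ is compact only if $\xi$ is. Indeed, $\xi$ then takes values in $G_0^+$, so $\xi(t)\le\xi(s)$ for $s$ near $t$. These two values have the same image under $\theta_0$, so they are equal, and $\xi$ is constant.

Hence $F(\theta)$ is well defined and additive. It is monotone, because two distinct comparable functions can have the same image only if that image is non-compact, and then both second coordinates are $0$. For an increasing sequence $(x_n)$, the elements $\sup F(\theta)(x_n)\le F(\theta)(\sup x_n)$ have the same first coordinate, so they are equal. Finally, $F(\theta)$ preserves $\ll$ by Corollary \ref{cor:waybelow}. It clearly respects the distinguished element, the ideal and composition.
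\end{proof}

In the other direction, let $(S,u,J)$ be an object of $\Cu_*$. Let $S_{\mathrm c}$ be the semigroup of compact elements, and $H$ its Grothendieck group. Write $x\approx y$ if $x+z=y+z$ for some $z\in J$, and put
\[
N=\{x-y\mid x,y\in S_{\mathrm c},\ x\approx y\}\subseteq H\,.
\]
Let $Y$ be the set of functionals on $S$ that vanish on $J$ and take the value $1$ at $u$. Define
\[
G(S,u,J)=\bigl((H/N,\text{ the image of }S_{\mathrm c},\ u),\,N,\,Y,\,r\bigr)\,,
\]
where $r(\lambda)(x-y)=\lambda(x)-\lambda(y)$. The values are finite, as each compact element is below a multiple of $u$. A morphism in $\Cu_*$ preserves $S_{\mathrm c}$ and $\approx$, and pulls back functionals, so this construction is functorial. The proof below shows that it takes values in $\mathcal I$.

\begin{theorem}\label{thm:equivalence}
There are natural equivalences $G\circ F\simeq\mathrm{id}_{\mathcal I}$ and, on $\mathcal C$,
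\[
F\circ\Ell\simeq\Cu_\T\quad\text{and}\quad G\circ\Cu_\T\simeq\Ell\,.
\]
For $A$ and $B$ in $\mathcal C$, we have $\Ell(A)\cong\Ell(B)$ if and only if there is an isomorphism of ordered semigroups $\Cu_\T(A)\cong\Cu_\T(B)$ that preserves $[1]$. Thus each of these invariants classifies a subclass of $\mathcal C$ exactly when the other does.
\end{theorem}

\begin{proof}
Theorem \ref{thm:circle} and (Z1) give isomorphisms $\Cu_\T(A)\cong F(\Ell(A))$. A morphism $\phi$ in $\mathcal C$ is injective, so it preserves spectra. By Lemma \ref{lem:gap}, it therefore preserves both being and not being equivalent to a projection. It also commutes with $\kappa$ and with point evaluations, and $d_\tau(\phi(a))=d_{\tau\circ\phi}(a)$. So these isomorphisms are natural.

Next, let $S=F(I)$. We claim that $(\xi,g)\approx(\zeta,h)$ if and only if $\xi(0)=\zeta(0)$. Necessity is clear. For sufficiency, add the function that vanishes at $0$ and equals the largest element of $M(I)$ elsewhere. Both sums are then the same non-compact function.

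Now $S_{\mathrm c}=\{0\}\sqcup((G_0^+\setminus\{0\})\times G_1)$, so $H=G_0\oplus G_1$. By the claim, $N=G_1$ and $H/N=G_0$, with the given cone and unit. Also by the claim, a functional in $Y$ is determined by its values on constant functions. Evaluation at $0$ and the inclusion of the constants are maps in $\Cu$, since they come from $^*$-homomorphisms. They therefore induce mutually inverse affine homeomorphisms between $Y$ and the normalized functionals on $M(I)$. By (Z2), this identifies $Y$ with $X$, compatibly with the pairings. Under these identifications $G(F(\theta))=\theta$. Hence $G\circ F\simeq\mathrm{id}_{\mathcal I}$, and
\[
G\circ\Cu_\T\simeq G\circ F\circ\Ell\simeq\Ell\,.
\]

For the last part, one implication follows by applying $F$. For the other, recall that the ideals of $\Cu(D)$, that is, the order-hereditary submonoids closed under increasing suprema, correspond to the closed ideals of $D$ \cite[Proposition 5.1.10]{apt}. An isomorphism $\Cu_\T(A)\to\Cu_\T(B)$ thus takes the maximal ideal $J_A$ to $\{x\mid\hat x(t)=0\}$ for some $t\in\T$. After composing with a rotation, which fixes $[1]$, we may assume that $t=0$. Now apply $G$.
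\end{proof}

In particular, $F$ is faithful, and so it is an equivalence of $\mathcal I$ with its image, which is how the result is phrased in \cite{adps}.

\end{document}
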